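# Almost-Sure Non-Zenoness in Stochastic Timed Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The almost-sure non-Zenoness problem asks whether a controller can make time diverge with probability 1 in a timed game with random delays. A decision procedure was known for one clock and no players. Here the problem is shown to be EXPTIME-complete for two-player games, and PSPACE-complete for stochastic timed automata, with any number of clocks. The same bounds follow for almost-sure time-bounded reachability. The method adapts the guessing zone graph of Herbreteau, Srivathsan and Walukiewicz: in place of the clocks that may be zero, one guesses the differences between clocks that are negligible. A one-bit guess also decides qualitative reachability, without a time bound, in one-clock games. Akshay et al. conjectured this problem to be decidable. The results cover uniform and exponential delays, which may be mixed in one model.

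## 1 Introduction

Stochastic timed games [8] are timed automata [2] whose states are shared among a controller, an adversary and chance. In a state owned by chance, both the delay and the transition are random. When chance owns every state, one speaks of stochastic timed automata [5]. These models combine random durations with hard deadlines, and this combination defeats the region abstraction. An edge of the region graph may be available infinitely often and never be taken, because its probability decreases too fast.

A first requirement on such a model is that Zeno runs, which take infinitely many steps in bounded time, have probability 0. Baier et al. [3] showed in 2008 how to decide this for automata with one clock. Reactive automata, in which every delay is allowed, always satisfy it [4]. We know of no procedure for general automata with several clocks, or for games.

The published picture for reachability is similar. Qualitative reachability is decidable for one clock and one player [8]. Akshay et al. [1] list it as open for several clocks, and conjecture that it is decidable for one clock and two players. They also show that a time bound does not make the quantitative problem decidable.

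We prove the following.

1. Almost-sure non-Zenoness is EXPTIME-complete for games and PSPACE-complete for automata, with any number of clocks. The controller may also be given a safety objective.
2. Almost-sure time-bounded reachability has the same complexity.
3. Qualitative reachability in one-clock games is PTIME-complete. This proves the conjecture of [1] for the delay laws of Section 2.1, which include its uniform and exponential laws.

The starting point is an idea of Herbreteau, Srivathsan and Walukiewicz [15]. They identify two things that stop time in a timed automaton: a clock that is bounded and never reset, and a test that a clock is zero. They handle the second by attaching to each node a guessed set of clocks that may be zero. An auxiliary transition $\tau$ withdraws the guess, and this must happen infinitely often.

With random delays, the zero test has a quantitative counterpart. Suppose that time $h$ remains before a deadline, and that a run can escape through a window whose length $g$ is a difference of two clocks. It escapes with probability about $g/(g+h)$. To stay forever, it needs $g$ to be negligible compared with $h$. We therefore guess which differences are negligible, and again require the guesses to be withdrawn.

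The main difficulty is that the adversary can obtain a negligible difference in two ways. He can create one, or he can wait until chance does. We show that three labels describe exactly what he can achieve.

### 1.1 Related work

Our region graph is the thick graph of [5], extended with the fractional part of the elapsed time. The failure of such graphs for almost-sure properties is shown in [5] and, for generalized semi-Markov processes, in [10]. Almost-sure winning is decidable in the games of [9], where the players do not choose delays. Time divergence has been treated for timed games without random delays [12, 13], and for probabilistic timed automata [18], whose random choices are discrete.

Two further ideas are borrowed. Letting a player announce the end of a wait, instead of bounding it, follows the alternating-colour technique of [16]. Recording that a clock is close to the end of its region comes from the corner-point abstraction [7], and was used for the value 1 problem with one clock in [6].

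### 1.2 Organization of the paper

Section 2 defines the problem and collects the facts we need about regions and finite games. Section 3 introduces the guessing game and proves it correct. Section 4 derives the algorithms and the lower bounds. Section 5 treats games with one clock.

## 2 The Non-Zenoness Problem for Stochastic Timed Games

### 2.1 Stochastic timed games

Let $X$ be a finite set of clocks. A *guard* is a conjunction of constraints $x\,\#\,c$ with $\#\in\{<,\le,=,\ge,>\}$ and $c\in\mathbb N$ written in binary. A *timed automaton* has a finite set $Q$ of states, an initial state $q_0$, and finitely many transitions $t=(q,g,R,q')$ with guard $g$ and reset $R\subseteq X$. Invariants are folded into guards. Let $M\ge1$ bound the constants.

A *move* from a configuration $s=(q,\nu)$ is a pair $(\delta,t)$ with $\delta\ge0$, $t=(q,g,R,q')$ and $\nu+\delta\models g$. It leads to $(q',[R](\nu+\delta))$, where $[R]$ sets the clocks of $R$ to 0. We write $I(s)$ for the set of delays of the moves from $s$. As usual, every reachable configuration is assumed to have a move. A *run* is an infinite sequence of moves, by default from $(q_0,\mathbf 0)$. It is *Zeno* if its delays have a finite sum.

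In a *stochastic timed game*, each state belongs to the controller Max, belongs to the adversary Min, or is *random*. Transitions have positive weights. Each random state $q$ has a continuous function $f_q:[0,\infty)\to(0,\infty)$. From a random configuration $s$, the move is chosen as follows.

- If $I(s)$ has positive Lebesgue measure, the delay has density proportional to $f_q$ on $I(s)$. We assume $f_q$ is integrable there.
- Otherwise $I(s)$ is finite, and the delay is uniform on it.
- An enabled transition is then chosen with probability proportional to its weight.

A constant $f_q$ gives uniform delays, and $f_q(\delta)=e^{-\lambda\delta}$ gives exponential ones. The general definition in [1] lets the law depend arbitrarily on the valuation, and we do not cover that generality. Our algorithms never read the functions $f_q$ or the weights.

A *strategy* is a measurable function from finite runs to moves. A pair of strategies determines a probability measure $\mathbb P$ on runs. A *stochastic timed automaton* is a game in which all states are random.

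**Definition 1.** Given $F\subseteq Q$, a run is *lost* if it is Zeno and visits $F$ infinitely often. The *almost-sure non-Zenoness problem* is to decide whether Max has a strategy under which the lost runs have probability 0 against every strategy of Min.

With $F=Q$, time must diverge almost surely. With $F$ the set of states of Max, he must only avoid being to blame for convergence, in the spirit of [13]. A safety objective is added by turning each forbidden state into a sink in $F$ that loops with delay 0.

### 2.2 Regions, gaps and deadlines

We record the elapsed time $\theta$ in configurations and write $s=(q,\nu,\theta)$. A clock $x$ is *active* if $\nu(x)\le M$. Two configurations are in the same *region* if:

- they have the same state;
- they have the same active clocks, with the same integer parts;
- the number 0 and the fractional parts of $\theta$ and of the active clocks are ordered in the same way, ties included.

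A *mark* of $s$ is a delay $\delta\ge0$ such that $\delta$, or $\theta+\delta$, or $\nu(x)+\delta$ for some active $x$, is an integer. The marks cut $[0,1]$ into open intervals $A_0,\dots,A_m$, from left to right, with $m\le|X|+1$. We call $A_1,\dots,A_m$ the *gaps*. The length $h$ of $A_0$ is the *horizon*, and $\theta+h$ is the *deadline*.

A *cell* is a mark or an interval $A_j+n$ with $n\in\mathbb N$. By the usual region argument [2], the transitions enabled after a delay, and the regions they lead to, depend only on the region of $s$ and the cell of the delay. Cells beyond $M+2$ repeat the behaviour of earlier ones.

The *region graph* has an edge for each enabled pair of a cell and a transition, and we call these edges moves too. In random regions we keep only the moves of positive probability. That is, we discard the marks whenever some interval is enabled.

A step is *quiet* if it leaves the deadline unchanged. A deadline that never changes plays the role of a blocking clock in [15].

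**Lemma 2.**

(a) A quiet step has delay $\delta<h$, and the new horizon is $h-\delta$. If $\delta>0$, a new last gap of length $\delta$ is created. After that, some adjacent gaps may merge. Whether a step is quiet, and which gaps merge, depends only on its edge in the region graph.

(b) A run is Zeno iff all but finitely many of its steps are quiet.

*Proof.* Regard marks as absolute times. After a step, the marks are $\theta+\delta+\mathbb N$ together with some of the old marks. Indeed, a clock that is reset has the marks $\theta+\delta+\mathbb N$, and any other active clock keeps its marks or becomes inactive. The edge determines which old marks survive. The new deadline exceeds $\theta+\delta$, so a quiet step has $\delta<h$. For $\delta<h$, the step is quiet exactly when the old deadline is still a mark. This gives (a).

If the deadline is eventually constant, it bounds the elapsed time. Conversely, on a Zeno run $\theta$ eventually stays in some interval $[n,n+1)$ with $n\in\mathbb N$. From then on the finite set of marks in $(\theta,n+1]$ contains $n+1$ and can only shrink. Its least element is the deadline, which is therefore eventually constant. ∎

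We distinguish three kinds of random regions.

- A region is *instant* if $I(s)=\{0\}$ and all its moves are quiet.
- It is a *draw* if $A_0\subseteq I(s)$, all moves with delay in $A_0$ are quiet, and no cell $A_0+n$ with $n\ge1$ lies in $I(s)$. A draw *checks* the gap $A_j$ if some $A_j+n$ lies in $I(s)$.
- Every other random region is *leaky*.

Checking a gap is our counterpart of the zero-check of [15].

**Lemma 3.** There is $\kappa\in(0,1)$, depending only on the game, with the following properties.

(a) In an instant region, each move has probability at least $\kappa$.

(b) In a leaky region, the step is non-quiet with probability at least $\kappa$.

(c) In a draw, let $G$ be the total length of the checked gaps and $e$ the probability of a non-quiet step. Then $e<1$ and $e\le G/(\kappa h)$. If $G\ge h$, then $e\ge\kappa$.

(d) Given that a draw is quiet, $u=\delta/h$ and the transition are independent. The density of $u$ on $(0,1)$ lies between $\kappa$ and $1/\kappa$. Each transition enabled on $A_0$ has probability at least $\kappa$.

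*Proof.* Choose $c\in(0,1)$ with $f_q(\delta)\ge c f_q(\delta')$ for all random $q$ and all $\delta,\delta'\in[0,M+2]$. Take it small enough that each enabled transition, and each point of a finite $I(s)$, is chosen with probability at least $c$. Put $\kappa=c^2/(2M)$. Then (a) and (d) are immediate. Note also that if $I(s)$ meets $(M,\infty)$, it contains this interval.

For (b), if $I(s)$ is finite, some move is non-quiet, and it has probability at least $c^2$. Otherwise let $p$ be the probability that $\delta\in A_0$. If $p=0$, the step is almost surely non-quiet. If some move with delay in $A_0$ is non-quiet, the probability sought is at least $1-p+pc\ge c$. In the remaining case $A_0+n\subseteq I(s)$ for some $1\le n\le M+1$. Then $1-p\ge cp$, so $1-p\ge c/2$.

For (c), we have $I(s)\subseteq[0,M]$. The measure of $I(s)\setminus A_0$ is thus between $G$ and $MG$. Hence $cG/h\le e/(1-e)\le MG/(ch)$. ∎

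### 2.3 Conditioning and finite games

We use Lévy's form of the Borel–Cantelli lemma [20, §12.15]. Almost surely, infinitely many events of an adapted sequence occur iff their conditional probabilities given the past have an infinite sum.

Suppose that some outcomes of each random step are declared *exceptional*, depending on the history. Assume their conditional probability $e_n$ at step $n$ is less than 1. Let $\mathbb P^*$ be the law obtained by conditioning each step, in turn, on not being exceptional.

**Lemma 4.** For every event $E$,
$$\mathbb P(E\text{ and no step is exceptional})=\mathbb E^*\Big[\mathbf 1_E\prod_n(1-e_n)\Big].$$
This is positive if $\mathbb P^*(E\text{ and }\sum_n e_n<\infty)>0$.

*Proof.* If $E$ depends on the first $k$ steps, the identity restricted to the first $n\ge k$ steps is the chain rule. Let $n\to\infty$. Both sides are finite measures in $E$, so they agree on all events. ∎

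For finite turn-based stochastic parity games we use two published results.

- **(G1)** The set of nodes from which a player wins almost surely depends only on the graph. One memoryless strategy wins from all of them. For a fixed number of priorities, the set is computable in polynomial time [11].
- **(G2)** If this set is empty for one player, the other wins almost surely from every node [14].

Our probabilities will vary with the history. Call a random path in a finite game *$c$-fair* if, at each random node, every outgoing edge has probability at least $c>0$ given the past. The past may contain more information than the path itself.

**Lemma 5.** Fix a memoryless strategy of one player, and consider $c$-fair paths that follow it.

(a) If it is the strategy of (G1), a path starting in the almost-sure winning set is almost surely winning.

(b) Suppose the opponent cannot reach a set $U$ almost surely from a node $v$ against this strategy. Then a path from $v$ avoids $U$ with probability at least $\beta$, where $\beta>0$ depends only on the finite game and on $c$.

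*Proof.* (a) By Lévy's lemma, the edges used infinitely often almost surely form a strongly connected subgraph that contains all edges of its random nodes. This subgraph lies in the winning set. The opponent can keep the play inside it and almost surely use each of its edges infinitely often. So it satisfies the winning condition.

(b) Let the opponent also choose, at each random node, a vertex of the polytope of distributions with all entries at least $c$. This gives a finite Markov decision process in which every $c$-fair path can be simulated by a randomized strategy. Its maximal probability of reaching $U$ is attained by a memoryless strategy. If that probability were 1, the same strategy would reach $U$ almost surely in the original game, since the supports agree. There are finitely many choices of $v$, $U$ and the fixed strategy, so one $\beta$ serves for all. ∎

A path that is interrupted can be prolonged by any fair path following the strategy. So (a) also applies on the event that no interruption occurs.

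## 3 Finding Zeno strategies

### 3.1 Regions are not enough

The classical treatment of Zeno runs adds a clock that signals the passing of each time unit [19]. Here this only turns the problem into an almost-sure Büchi problem, for which no general algorithm is known. Our regions already contain the fractional part of the elapsed time, and they do not suffice.

**Example 6.** Take clocks $x,y,z$, an initial state $p$ of Min, and a random state $q$ with uniform delays:
$$p\xrightarrow{\;y>0\,\wedge\,x<1,\ \{z\}\;}q,\qquad q\xrightarrow{\;x<1,\ \{y\}\;}p,\qquad q\xrightarrow{\;y>1\,\wedge\,z<1\;}\mathit{out}.$$
Time diverges in $\mathit{out}$. If Min has just waited for time $g$, the delays allowed in $q$ are $[0,h)\cup(1-g,1)$, where $h=1-x$. So the run goes to $\mathit{out}$ with probability $g/(g+h)$.

In the region graph Min has no choice, and $\mathit{out}$ is reached almost surely. In the real game he can make the $n$-th escape probability equal to $2^{-n}$. The run is then Zeno with positive probability.

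### 3.2 The guessing game

A *guess* $Y$ for a region gives each gap a label in $\{0,1,2\}$. A positive label means that the gap is supposed to be negligible compared with the horizon. An auxiliary transition $\tau$ lowers every positive label by one.

A gap made by Min gets label 2, so it survives one $\tau$. A gap made by chance gets label 0, or label 1 if it happens to be small. It never survives a $\tau$. This difference lets Min profit from rare events, but prevents him from living on an endless chain of them.

Call a set $S$ of regions *closed* if each region of Max in $S$ has a move into $S$, and all moves from the other regions of $S$ lead into $S$.

**Definition 7.** For a closed set $S$, the *guessing game* $GG(S)$ has *guess nodes* $(r,Y,\phi)$ and *move nodes* $\langle r,Y,\phi\rangle$. Here $r\in S$, $Y$ is a guess for $r$, and $\phi$ is a bit.

At a guess node, Min may pass to the move node with the same components. If $\phi=1$, he may instead play $\tau$, which leads to the move node with lowered labels and $\phi=0$.

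A move node is an *exit* if one of the following holds:

- $r$ belongs to Max and has a non-quiet move into $S$;
- $r$ belongs to Min and has no quiet move;
- $r$ is leaky, or is a draw that checks a gap labelled 0.

At any other move node, the owner of $r$ picks a quiet move into $S$, and the play goes to a guess node of the new region. Old gaps keep their labels and a merged gap takes the least label of its parts, subject to these rules:

- A gap created by Min is labelled 2.
- A positive delay of Max sets all labels to 0.
- At a draw, chance picks the transition and also a label $\ell\in\{0,1\}$ for the new gap. All combinations have positive probability.

The bit $\phi$ becomes 1 if the state of $r$ is in $F$, and is otherwise unchanged.

Max wins a play that reaches an exit. Min wins an infinite play iff it contains infinitely many $\tau$, or it contains finitely many draws and visits $F$ infinitely often.

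This is a parity game with four priorities. Give priority 4 to $\tau$, 3 to draws, 2 to other moves from $F$, and 1 to the rest, including a loop at each exit. Min wins if the largest priority seen infinitely often is even.

Let $Z(S)$ be the set of regions $r$ such that Min wins almost surely from some guess node of $r$. It is empty iff Min wins almost surely from no node at all.

In Example 6, take $F=Q$. The state $q$ checks only the gap that Min has just created, which has label 2. Min wins by playing $\tau$ at every return to $p$. If $p$ is made random, this gap gets label 0 with positive probability in each iteration, and an exit is reached almost surely.

**Theorem 8.** Let $S$ be closed. If $Z(S)=\emptyset$, Max can almost surely stay in $S$ and avoid losing, from every configuration of $S$. From a configuration of $Z(S)$ he cannot.

The two halves are Lemmas 9 and 10.

### 3.3 A strategy for Max

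**Lemma 9.** If $Z(S)=\emptyset$, then from every configuration of $S$, Max has a strategy under which the run almost surely stays in $S$ and is not lost.

*Proof.* By (G1) and (G2), Max has a memoryless strategy $\sigma$ that wins $GG(S)$ almost surely from every node. Along the real run he maintains a node of the current region, with the following invariant:

> (I) Every gap labelled 0 has length at least $h$.

He starts with all labels equal to 2 and $\phi=0$. He *restarts* in the same way after each non-quiet step and after each step from an exit. Otherwise he updates the node as in Definition 7, using these rules.

- At a guess node he records $\tau$ iff $\phi=1$ and every gap labelled 1 has length at least $h$.
- At his own exits he plays a non-quiet move into $S$.
- At his other move nodes he follows $\sigma$. If the delay is to be positive, he takes $\delta<h$ so close to $h$ that $h-\delta$ is at most $\delta$ and at most the length of every gap.
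- After a quiet draw he records $\ell=0$ if $u\ge1/2$, and $\ell=1$ otherwise.

Quiet steps do not increase $h$, and merging only lengthens gaps, so (I) is preserved. The run almost surely stays in $S$.

Fix a strategy of Min, and suppose the run is lost with positive probability. By (I) and Lemma 3, a step from an exit is non-quiet with probability at least $\kappa$. By Lévy's lemma and Lemma 2, almost every Zeno run therefore has finitely many restarts. So for some $n$, the following event $E$ has positive probability: there is no restart from step $n$ on, and $F$ is visited infinitely often.

From step $n$ on, declare exceptional the non-quiet outcomes of draws that are not exits. Lemma 4 gives $\mathbb P^*(E)>0$. Under $\mathbb P^*$, the recorded play from step $n$ to the next restart follows $\sigma$ and is $\kappa^2/2$-fair. By Lemma 5(a), Max almost surely wins it on $E$. It then has finitely many $\tau$ and infinitely many draws.

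Hence, for some $n'\ge n$, the following event $E'$ has positive $\mathbb P^*$-probability: $E$ holds, there is no $\tau$ from step $n'$ on, and there are infinitely many draws. We show that this is impossible.

Let $g$ be the least length of a gap labelled 1. Put $V=\sqrt{h/g}$, with $V=0$ if there is no such gap. In the absence of $\tau$ and restarts, only draws can increase $V$. After a draw its value is at most $\sqrt{1-u}\,V+u^{-1/2}$. By Lemma 3(d), given the past,
$$\mathbb E^*\big[\sqrt{1-u}\,\big]\le1-\kappa/3,\qquad \mathbb E^*\big[u^{-1/2}\big]\le2/\kappa .$$

Condition on the history before step $n'$. Let $V_k$ be the value of $V$ just before the $k$-th subsequent draw. Set $V_k=0$ if there is no such draw, or if a $\tau$ or an exit or restart comes first. Then $V_1$ is bounded, and
$$\mathbb E^*V_{k+1}\le(1-\kappa/3)\,\mathbb E^*V_k+2/\kappa.$$
So the expectations are bounded, and Fatou's lemma gives $\liminf V_k<\infty$ almost surely.

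Suppose $V_k\le K$ for an integer $K\ge2$. With probability at least $\kappa/K^2$, the draw has $1-u\le1/K^2$. The new gap is then labelled 0, and $V\le1$ afterwards. Applying Lévy's lemma for each $K$, we find that almost surely on $E'$, the inequality $V\le1$ holds at infinitely many guess nodes. On $E'$ the bit $\phi$ is eventually always 1. So Max records a $\tau$ after step $n'$, a contradiction. ∎

### 3.4 A strategy for Min

**Lemma 10.** From every configuration of $Z(S)$, Min has a strategy such that, against every strategy of Max, the run leaves $S$ or is lost with positive probability.

*Proof.* Let $W$ be the almost-sure winning set of Min in $GG(S)$, and $\pi$ his memoryless strategy. The set $W$ contains no exit. It is closed under $\pi$ and under all moves of Max and of chance.

Min maintains a node of $W$ along the real run and follows $\pi$. Two things remain for him to choose: the size of his positive delays, and the label $\ell$ he records after seeing a quiet draw. Either label keeps the node in $W$. After a non-quiet step he plays arbitrarily.

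If Max leaves $S$ with positive probability, we are done, so assume he does not. Declare the non-quiet outcomes of draws exceptional. Under $\mathbb P^*$ all steps are quiet, so the run is Zeno. By Lemma 4 it suffices to achieve
$$\mathbb P^*\Big(F\text{ is visited infinitely often and }\sum_n e_n<\infty\Big)>0.\tag{1}$$
All probabilities below refer to $\mathbb P^*$.

*Loads.* The *weight* of a gap is its length, not counting the parts that come from gaps of the starting configuration. The *load* $\rho$ is the total weight of the gaps with positive label, divided by $h$. Define $\rho_2$ in the same way for label 2. Both are initially 0.

After two $\tau$, every gap containing a starting gap has label 0. Draws in $W$ check only gaps with positive label. So from then on, Lemma 3(c) gives
$$e\le\rho/\kappa\quad\text{at every draw.}\tag{2}$$

By Lemma 2(a), the loads evolve as follows.

- After a draw, $\rho'\le(\rho+\ell u)/(1-u)$ and $\rho_2'\le\rho_2/(1-u)$.
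- After $\tau$, $\rho'=\rho_2$ and $\rho'_2=0$.
- After a delay $uh$ of Min, $\rho'\le(\rho+u)/(1-u)$, and likewise for $\rho_2$.
- No other step increases either load.

Cut the play into *rounds*, each ending with the next draw or $\tau$. A round is *final* if it ends with $\tau$ or never ends. Min is *$\gamma$-thrifty* if his $j$-th positive delay in each round raises each load by at most $\gamma2^{-j}$. He can be $\gamma$-thrifty for any $\gamma>0$.

*Layers.* Put $L_0=\emptyset$. Let $L_{i+1}$ consist of the nodes of $W$ from which Max cannot ensure almost surely, against $\pi$ in $GG(S)$, that the round ends with a draw having no successor in $L_i$. These sets increase with $i$.

We have $L_N=W$ for $N=|W|$. Otherwise $L_i=L_{i+1}\ne W$ for some $i$. From any node of $W\setminus L_i$, Max can then force a round that ends with a draw and leads to $W\setminus L_i$ again. This gives infinitely many draws and no $\tau$, contrary to the choice of $\pi$.

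Within a round the play is $\kappa$-fair. By Lemma 5(b), there is $\beta>0$ such that a round starting in $L_{i+1}$ is, with probability at least $\beta$, either final or ended by a draw that has a successor in $L_i$.

**Claim.** Let $0\le i\le N$ and $\varepsilon,b\in(0,1]$. There are $a>0$, $K\in\mathbb N$ and a rule for choosing labels with the following property. Suppose a round starts in $W$ with $\rho\le a$, and Min is $a$-thrifty and follows the rule. Then, whatever Max does, with probability at least $1-\varepsilon$:

1. within $K$ rounds, either a final round occurs or a round is about to start in $L_i$ with $\rho\le b$; and
2. the values of $\rho$ just before the draws made until then sum to at most $\varepsilon$.

We prove the claim by downward induction on $i$. For $i=N$, take $a=b$ and $K=0$.

Assume the claim for $i+1$. An *attempt* is a single round that starts in $L_{i+1}$ with $\rho\le b'$, where $b'\le b/8$, and in which Min is $b'$-thrifty. If it ends with a draw, the load just before that draw is at most $2b'$.

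If this draw has a successor in $L_i$, Min fixes one, given by a transition $t$ and a label $\ell_0$. The draw is *lucky* if it produces $t$ and $u\le b/4$. Min records $\ell_0$ after a lucky draw, and 0 after any other draw ending an attempt. A lucky draw leads to $L_i$ with load at most $(b/4+b/4)/(3/4)\le b$.

Say that the attempt *succeeds* if it is final or its draw is lucky. It has two properties.

- It succeeds with probability at least $p=\beta\kappa^2b/4$. This bound does not depend on $b'$.
- If it does not succeed, the new load is at most $2b'/(1-u)$. For any $a'>0$, the probability that it fails and leaves a load above $a'$ is therefore at most $2b'/(\kappa a')$.

Choose $J$ with $(1-p)^J\le\varepsilon/2$, and put $\eta=\varepsilon/(4J)$. We define the constants of $J$ stages backwards. Set $a'_{J+1}=1$. For $j=J,\dots,1$, set
$$b'_j=\min\big(b/8,\ \eta/2,\ \kappa\eta a'_{j+1}/2\big),$$
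and obtain $a'_j$, $K'_j$ and a $j$-th rule from the induction hypothesis for $\eta$ and $b'_j$. Let $a$ be the least of all the $a'_j$ and $b'_j$, and let $K=\sum_j(K'_j+1)$.

Stage $j$ starts with $\rho\le a'_j$. Min applies the $j$-th rule until a round is about to start in $L_{i+1}$ with $\rho\le b'_j$, and then makes one attempt. The procedure stops at a final round or a successful attempt.

In each stage, the rule fails with probability at most $\eta$. The attempt fails and leaves a load above $a'_{j+1}$ with probability at most $\eta$. The probability of $J$ unsuccessful attempts is at most $\varepsilon/2$. So the total probability of failure is at most $2J\eta+\varepsilon/2=\varepsilon$. Outside these events, item 1 holds, and each stage adds at most $\eta+2b'_j\le2\eta$ to the sum in item 2. The claim follows.

*Epochs.* The transitions $\tau$ cut the play into *epochs*, numbered from 1. Put $\varepsilon_n=2^{-n-2}$. Apply the claim with $i=0$, $\varepsilon=\varepsilon_n$ and $b=1$ to obtain $a_n$, $K_n\ge1$ and a rule. Put
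$$\zeta_n=\kappa\varepsilon_n/K_n,\qquad \gamma_n=\min\big(a_n,\ a_{n+1}\zeta_n^{K_n}/K_n\big).$$
In epoch $n$, Min follows that rule and is $\gamma_n$-thrifty. If a rule fails, he keeps following $\pi$ with arbitrary labels.

Suppose epoch $n$ starts with $\rho\le a_n$, as the first one does. Since $L_0=\emptyset$, with probability at least $1-2\varepsilon_n$ all of the following hold:

- a final round occurs within $K_n$ rounds;
- the loads at the draws of the epoch sum to at most $\varepsilon_n$;
- each of these draws has $1-u\ge\zeta_n$.

The epoch starts with $\rho_2=0$. So if it ends with $\tau$, we have $\rho_2\le K_n\gamma_n\zeta_n^{-K_n}\le a_{n+1}$ just before that $\tau$. The next epoch then starts with $\rho\le a_{n+1}$. This is where we need that only gaps made by Min survive a $\tau$.

With probability at least $1-\sum_n2\varepsilon_n=1/2$, the three properties hold in every epoch. Each epoch then has finitely many draws, and $\sum_n e_n<\infty$ by (2). If there are infinitely many $\tau$, then $F$ is visited infinitely often. Otherwise some round is infinite. Such a round is a fair play that follows $\pi$ and has no $\tau$, so it almost surely visits $F$ infinitely often by Lemma 5(a). This proves (1). ∎

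## 4 Algorithm

### 4.1 Solving the game

Let $S_0$ be the set of regions reachable in the region graph. It is closed. Let $S_{i+1}$ be the largest closed subset of $S_i\setminus Z(S_i)$, obtained by deleting, one at a time, the regions that violate closure. Stop when $Z(S_i)=\emptyset$, and accept iff the initial region is in $S_i$.

By Lemma 9, Max wins from the final set. From every configuration of a deleted region, Min has a strategy that makes the run lost with positive probability against every strategy of Max. We check this in the order of deletion, using that a run with a lost suffix is lost.

- From $Z(S_i)$, Min uses Lemma 10. If the run leaves $S_i$, he switches to the strategy of the region reached.
- From a region deleted for violating closure, the next step enters an earlier deleted region. This happens whatever Max does, or by Min's choice, or with positive probability, according to the owner.

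There are exponentially many regions, each with at most $3^{|X|+1}$ guesses. By (G1), each $Z(S_i)$ is computed in exponential time. Every iteration but the last deletes a region.

**Theorem 11.** The almost-sure non-Zenoness problem is in EXPTIME. Its answer does not depend on the functions $f_q$ or on the weights.

### 4.2 Automata need no guesses

Without players, the guessing game yields a criterion on the region graph alone.

**Theorem 12.** A stochastic timed automaton is almost surely non-Zeno iff a non-quiet move is reachable from every region of $S_0$. This can be decided in PSPACE.

*Proof.* Every region of $S_0$ is reached with positive probability. If only quiet moves are reachable from one of them, Zeno runs have positive probability by Lemma 2.

Conversely, suppose Zeno runs have positive probability, and take $F=Q$. By Lemma 9, the almost-sure winning set of Min in $GG(S_0)$ is nonempty. His memoryless strategy turns it into a finite Markov chain without exits. Let $C$ be a bottom strongly connected component of this chain, and $R$ its set of regions. The set $R$ is closed under quiet moves and contains no leaky region. It remains to show that no draw of $R$ checks a gap, for then all moves from $R$ are quiet.

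If $C$ contains a draw, it contains a $\tau$, since Min wins. No move creates label 2, so no node of $C$ carries it. After a $\tau$, all labels are thus 0. Choosing $\ell=0$ at every draw, we can go from there to each region of $R$, inside $C$ and with all labels 0. Since $C$ has no exit, none of these regions checks a gap.

Regions and moves have descriptions of polynomial size, so Savitch's theorem gives the space bound. ∎

### 4.3 Time-bounded reachability and lower bounds

The *almost-sure time-bounded reachability problem* takes a set $\mathit{Goal}$ of states and a bound $B\in\mathbb N$ in binary. It asks whether Max can ensure, with probability 1, that $\mathit{Goal}$ is reached by time $B$.

**Theorem 13.** Almost-sure non-Zenoness and almost-sure time-bounded reachability are EXPTIME-complete for stochastic timed games. For stochastic timed automata, with $F=Q$ in the first problem, both are PSPACE-complete.

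*Proof.* We reduce the second problem to the first with $F=Q$. Add a clock $w$, and replace each transition by two copies of the same weight. The first copy has the extra guard $w\le B$. The second has the extra guard $w>B$, resets $w$, and leads to a sink with a single loop guarded by $w=0$. Exactly one copy is enabled whenever the original was, so the laws of the moves are unchanged. Turn each goal state into a random sink with an unguarded loop and exponential delays.

Runs that reach $\mathit{Goal}$ by time $B$ are now almost surely non-Zeno, and all other runs are Zeno. Theorems 11 and 12 give the upper bounds.

It remains to prove hardness of the second problem, for which a standard encoding suffices (compare [2, 17]). Take an alternating Turing machine with $n$ binary tape cells, all of whose computations halt within $B_0$ steps, where $B_0$ is exponential. Use clocks $z,x_1,\dots,x_n$. Between simulated steps, $z=0$ and $x_i\in\{0,1\}$ is the content of cell $i$. The state stores the control state and the head position. One step takes two time units.

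- At $z=0$, a guard reads the scanned cell, and an instruction is chosen.
- At $z=1$, a chain of transitions resets the clocks of the cells whose new content is 1. Old contents are read with the guards $x_i=1$ and $x_i=2$.
- At $z=2$, a second chain resets the clocks with $x_i\ge2$, and then $z$.

Every guard fixes $z$, so all delays are forced. Give the existential choices to Max, make all other states random, and make halting states sinks. Each universal branch has positive probability. Hence the machine accepts iff Max can almost surely reach an accepting state by time $2B_0$. This gives EXPTIME-hardness. A deterministic machine yields an automaton, and so PSPACE-hardness. ∎

## 5 Games with one clock

With one clock we can remove the time bound. The only quantity that Min can make negligible is the distance to the next constant, so the guess is a single bit.

The constants of the game, together with 0 and $M$, cut $[0,\infty)$ into *pieces*. These are the points themselves, the bounded open intervals between them, called *slots*, and $(M,\infty)$. In this section, $h$ is the distance from the clock value to the upper end of its slot.

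A *move* from a pair $(q,r)$ of a state and a piece is a pair $(r',t)$, where $t$ leaves $q$ and the piece $r'\ge r$ satisfies its guard. It leads to the piece $\{0\}$ if $t$ resets the clock, and to $r'$ otherwise. For random $q$ we keep only the moves of positive probability. We consider only reachable pairs.

A random move is *fragile* if $r'=r$ is a slot and some other move from $(q,r)$ has $r'\ne r$. A move is taken *early* if $r'$ is not a slot, or if the delay ends in the first half of the part of $r'$ that lies ahead.

**Lemma 14.** There is $\kappa\in(0,1)$ with the following properties. A random move is taken early with probability at least $\kappa h$ if it is fragile, and at least $\kappa$ otherwise. The total probability of the fragile moves is less than 1 and at most $h/\kappa$.

*Proof.* The case of a finite $I(s)$ is clear. Otherwise $\int_{I(s)}f_q$ is bounded independently of $s$, because either $I(s)\subseteq[0,M]$ or $f_q$ is integrable. On $[0,M+1]$, $f_q$ lies between two positive constants.

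The early delays into a later slot, or into $(M,\infty)$, include a subinterval of $[0,M+1]$ of length $1/2$. The delays within the current slot have measure $h$, and half of them are early. If these are allowed but not fragile, they make up $I(s)$ up to a null set. All the bounds follow. ∎

**Definition 15.** The *guessing graph* has nodes $(q,r,y)$ with $y\in\{0,1\}$, where $y=1$ only if $r$ is a slot. The value $y=1$ is the guess that $h$ is negligible. A move of Min that leads to a slot sets $y=1$. A move of Max or of chance that stays in the same slot, without reset, keeps $y$. Every other move sets $y=0$. A move is *faint* if it is fragile and starts from a node with $y=1$. All other moves are *firm*.

For a set $S$ of nodes, let $\Phi(S)$ be the least set $U$ that contains the goal nodes and every node of $S$ that is:

- a node of Max with some move into $U$; or
- a node of Min with all moves into $U$; or
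- a random node with all moves into $S$ and some firm move into $U$.

Let $S_0$ now be the set of all nodes, let $S_{i+1}=\Phi(S_i)$, and let $S_\infty$ be the limit of this decreasing sequence.

**Theorem 16.** In a one-clock game, Max can reach $\mathit{Goal}$ almost surely iff $(q_0,\{0\},0)\in S_\infty$. Otherwise one strategy of Min makes the probability less than 1 against all strategies of Max.

*Proof.* Suppose the initial node is in $S_\infty$. Let $n$ be the number of nodes, and rank the nodes of $S_\infty$ by the order in which they enter $\Phi(S_\infty)$. Max plays moves that decrease the rank. He uses delay 0 when $r'=r$, and goes to the midpoint when $r'$ is a later slot. The play stays in $S_\infty$ until it reaches the goal.

Call a random step *favourable* if it takes, early, a fixed firm move that decreases the rank. Call a position *comfortable* if the clock is not in a slot, or $y=1$, or $h\ge1/2$.

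Start from a comfortable position, and suppose the random steps are favourable. After $j$ steps, we have $h\ge2^{-j-1}$ whenever the clock is in a slot and $y=0$. A firm move can be fragile only when $y=0$. By Lemma 14, the goal is therefore reached within $n$ steps with probability at least $(\kappa2^{-n})^n$.

From an arbitrary position, consider favourable steps until the first node that has a fragile move. At that node, consider an early move with $r'\ne r$, which leads to a comfortable position. So with probability at least $\kappa^n$, the play reaches the goal or a comfortable position within $n$ steps. After any history, the probability of reaching the goal in the next $2n$ steps is thus bounded below by a positive constant. Hence the goal is reached almost surely.

For the converse, we show the following by induction on $i$. If $(q,r,y)\notin S_i$, then from every configuration in $(q,r)$, Min has a strategy that avoids the goal with positive probability against every strategy of Max.

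Take a node of $D=S_i\setminus S_{i+1}$. This set contains no goal node. Min tracks the current node. While it is in $D$, he plays a move that stays outside $S_{i+1}$. If his $j$-th move leads to a slot, he chooses the delay so that $h\le2^{-j}$. If the node leaves $S_i$, he switches to the strategy given by the induction hypothesis.

If, with positive probability, the first step out of $D$ leaves $S_i$, we are done. Otherwise, almost surely, every random node met before leaving $D$ has all its moves into $S_i$. Such a node has no firm move into $S_{i+1}$. No move of Max leads from $D$ into $S_{i+1}$ either. So the play can leave $D$ only by a faint move.

Declare the faint moves exceptional until the play leaves $D$. At a node that has faint moves, every firm move sets $y=0$, and only Min can set $y$ back to 1. A run without faint moves therefore meets at most one such node before Min's first move, and at most one after each of his moves and before the next. After his $j$-th move, that node has $h\le2^{-j}$. By Lemma 14,
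$$\sum_k e_k\le1+\sum_j2^{-j}/\kappa<\infty .$$
By Lemma 4, the play stays in $D$ forever with positive probability. ∎

The guessing graph has polynomial size, so $S_\infty$ is computed in polynomial time. This decides the threshold "$=1$". By the second sentence of Theorem 16, exchanging the players decides "$<1$". The thresholds "$>0$" and "$=0$" reduce to an ordinary reachability game on the pairs $(q,r)$, in which chance sides with the player who wants to reach the goal. Finite reachability games are a special case and are PTIME-hard.

**Corollary 17.** Qualitative reachability in one-clock stochastic timed games is PTIME-complete.

## 6 Conclusions

Almost-sure time divergence is decidable in stochastic timed games with any number of clocks, and so is almost-sure time-bounded reachability. The reason is that a Zeno run ends up facing a fixed deadline. From then on it only matters which gaps are negligible compared with the time left. As in [15], this can be guessed, provided the guesses are withdrawn infinitely often. With one clock, a single guessed bit also decides qualitative reachability without a time bound.

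We have not addressed unbounded almost-sure reachability with several clocks, where small gaps are carried from one deadline to the next. Our construction also works on regions, and has not been implemented. A version that works on zones would be the natural step towards a tool.
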